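# Bounded trajectories of quasi-rays without equidistribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinbock and Neckrasov proved that the points of $G/\Gamma$ with bounded trajectory under a quasi-ray in the super-expanding cone form a set of full Hausdorff dimension, and that the same holds on every horospherical orbit. Their proof rests on Shi's effective equidistribution theorem, and hence on a spectral gap. We give a short proof from linear algebra and the geometry of numbers. It works for every discrete subgroup $\Gamma$.

## 1. Introduction

### The setting

We use the set-up of [KN, §2]. Let $G$ be a connected semisimple real Lie group. Let $U\neq\{e\}$ be the expanding horospherical subgroup of an Ad-diagonalizable element $b$, and let $H$ be the product of the simple factors of $G$ to which $U$ projects nontrivially.

Without changing $U$, one takes $b=\exp v_*$ with $v_*$ in a maximal $\mathbb R$-diagonalizable subalgebra $\mathfrak a$ of $\mathfrak h$, and puts $A=\exp\mathfrak a$. Any such choice is allowed. In terms of restricted roots,
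$$\mathfrak u=\bigoplus_{\lambda\in\Phi_{\mathfrak u}}\mathfrak h_\lambda,\qquad \Phi_{\mathfrak u}=\{\lambda:\lambda(v_*)>0\}.$$
Let $v_\lambda\in\mathfrak a$ be dual to $\lambda$ under the Killing form. Shi's *expanding cone* and the *super-expanding cone* are
$$\mathfrak a_{\mathfrak u}^+=\Big\{\sum_{\lambda\in\Phi_{\mathfrak u}}t_\lambda v_\lambda: t_\lambda>0\Big\},\qquad 
\mathfrak s_{\mathfrak u}^+=\{v\in\mathfrak a_{\mathfrak u}^+:\lambda(v)>0\text{ for all }\lambda\in\Phi_{\mathfrak u}\}.$$

A set $F\subset G$ is a *quasi-ray relative to* a cone $\mathfrak s\subset\mathfrak a$ if it lies within bounded distance of a sequence $(\exp v_i)_{i\ge0}$, where $v_0=0$ and the increments $v_{i+1}-v_i$ lie in $\overline{\mathfrak s}$ and have norms between two positive constants. Distance refers to a right-invariant Riemannian metric. A subset of a manifold is *thick* if it has full Hausdorff dimension in every nonempty open set.

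Let $\Gamma\subset G$ be a discrete subgroup and $X=G/\Gamma$. For $x\in X$ put
$$L(x)=\{Y\in\mathfrak g:e^Yx=x\},\qquad \operatorname{inj}(x)=\inf\{|Y|:0\ne Y\in L(x)\}\in(0,\infty],$$
and define
$$\mathcal B(F)=\{x\in X:\inf_{g\in F}\operatorname{inj}(gx)>0\}.$$
If $\Gamma$ is a lattice, a subset of $X$ is bounded exactly when $\operatorname{inj}$ is bounded away from zero on it. This is the standard volume-packing criterion [R, Theorem 1.12]. So for a lattice, $\mathcal B(F)$ is the set of points with bounded $F$-trajectory.

**Theorem.** *Let $\Gamma$ be any discrete subgroup of $G$. Let $F$ be a quasi-ray relative to a cone $\mathfrak s$ with $\overline{\mathfrak s}\subset\mathfrak s_{\mathfrak u}^+\cup\{0\}$. Then for every $x\in X$ the set $\{u\in U:ux\in\mathcal B(F)\}$ is thick in $U$. Consequently $\mathcal B(F)$ is thick in $X$.*

### Previous results

For one-parameter semigroups, thickness of the set of bounded trajectories is due to Kleinbock and Margulis [KM], who used mixing. Earlier cases are due to Schmidt [Sc] and Dani [D]. Kleinbock and Weiss [KW] proved a winning property for a modified Schmidt game.

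Recently Wu [W1, W2] proved the hyperplane absolute winning property for Ad-diagonalizable one-parameter flows. His proof uses arithmetic structure, quantitative non-divergence and potential games, and treats rank one separately. These results concern one-parameter flows.

For quasi-rays, the Theorem is due to Kleinbock and Neckrasov [KN, Theorem 1.4] when $G$ has no compact factors and $\Gamma$ is an irreducible lattice. Theirs is the only proof I know of. It applies Shi's effective equidistribution theorem [Shi, Theorem 1.5], which requires a spectral gap. It then uses smooth approximation, tessellations of $U$ with control of boundary effects, and the McMullen–Urbański dimension estimate.

### What is new

The proof below uses no equidistribution, mixing, spectral gap, quantitative non-divergence, arithmeticity, reduction theory or tessellations. It also removes the assumptions of finite covolume, irreducibility and absence of compact factors.

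The simplification comes from the order of choices. In [KN], a compact set $K$ is fixed first, and returns to $K$ are controlled for arbitrarily long steps. We fix the step length first and then build $K$ to suit it. Staying in $K$ for one more step then only requires not shrinking $\dim G$ given vectors (Proposition 2, the main new point). At least half of the unit ball of $U$ achieves this (Lemma 3). Since "half" does not depend on the step length, full dimension follows.

Several ideas are borrowed.

- Handling a bounded number of dangerous vectors at each step is the strategy of [Sc, D, KW].
- The quadratic exponents in Proposition 2 come from the height functions of Eskin, Margulis and Mozes [EMM]; see also [BQ].
- Zassenhaus's lemma was used to control arbitrary discrete subgroups in [KaM, BZ, GLM].
- Lemma 3 is a soft form of linear lemmas of Shah [Sha] and Shi [Shi].
- Section 5 is a streamlined form of the Cantor construction in [KM, KN].

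No result of these papers is assumed.

## 2. Notation and classical facts

Put $d=\dim G$ and $n=\dim U$. Choose a Cartan involution $\theta$ of $\mathfrak g$ with $\theta=-1$ on $\mathfrak a$, and write $Y^*=-\theta Y$. Give $\mathfrak g$ the inner product $\langle Y,Z\rangle=\operatorname{Killing}(Y,Z^*)$.

Let $G$ and $\mathfrak g$ act on the Euclidean space $V=\bigwedge\mathfrak g$ through the adjoint representation. Then $Y^*$ acts as the transpose of $Y$, the root spaces are orthogonal, and
$$[Y,Y^*]=|Y|^2v_\lambda\qquad(Y\in\mathfrak h_\lambda);\tag{1}$$
see [Kn, Proposition 6.52].

The subalgebra generated by $\mathfrak u$ and $\theta\mathfrak u$ is normalized by $\mathfrak u$, by $\theta\mathfrak u$ and by the centralizer of $v_*$. So it is an ideal, and by the definition of $H$,
$$\mathfrak u\text{ and }\theta\mathfrak u\text{ generate }\mathfrak h.\tag{2}$$
In particular, no nonzero element of $\mathfrak a$ is killed by all $\lambda\in\Phi_{\mathfrak u}$, so the corresponding $v_\lambda$ span $\mathfrak a$. Thus $\mathfrak s_{\mathfrak u}^+$ is a proper open convex cone, as asserted in [KN]. It contains $v_*=2\sum_{\lambda\in\Phi_{\mathfrak u}}(\dim\mathfrak h_\lambda)\lambda(v_*)v_\lambda$.

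Let $\rho$ be the right-invariant Riemannian metric on $U$ defined by our inner product, and let $B(r)$ be the closed ball of radius $r$ about $e$. Put $B=B(1)$, and let $\mu$ be the Haar measure on $U$ with $\mu(B)=1$.

We have $L(gx)=\operatorname{Ad}(g)L(x)$. Hence, if $\operatorname{inj}$ is bounded away from zero on $K\subset X$, the same holds on $QK$ for every compact $Q\subset G$.

For a discrete additive subgroup $\Lambda\subset\mathfrak g$ with basis $Y_1,\dots,Y_k$, let $|\Lambda|=|Y_1\wedge\dots\wedge Y_k|$ be its covolume. Put $|\{0\}|=1$. We use three textbook facts.

- **Reduced bases** (Hermite; see [C]). There is $c=c(d)\ge1$ such that every such $\Lambda$ has a basis with $|Y_1|\cdots|Y_k|\le c|\Lambda|$. We call such a basis *reduced*.
- **Mass distribution** [F, Chapter 4]. If $E$ carries a probability measure giving mass $O(r^s)$ to every ball of radius $r\le1$, then $\dim E\ge s$.
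- **Slicing** (Marstrand; see [F, Chapter 7]). If the fibres of $S\subset\mathbb R^p\times\mathbb R^n$ over all points of a nonempty open subset of $\mathbb R^p$ have dimension $n$, then $\dim S=p+n$.

Finally, the short vectors of $L(x)$ behave almost like elements of an additive group.

**Lemma 1** (Zassenhaus, Malcev). *There are $\varepsilon\in(0,1)$ and $m\in\mathbb N$, depending only on $G$, with the following property. If $k\le d$ and $Y_1,\dots,Y_k\in L(x)$ have norm at most $\varepsilon$, then*
$$m(\mathbb ZY_1+\dots+\mathbb ZY_k)\subset L(x).$$

This combines two classical facts (see [R, Chapters II and VIII]). The appendix gives a full proof.

## 3. A set defined by covolumes

**Proposition 2.** *Let $x_0\in X$ and let $\Omega\subset G$ be compact. There is a closed set $K\ni x_0$ with $\inf_K\operatorname{inj}>0$ and the following property. For every $x\in K$ there are $w_1,\dots,w_d\in V$ such that*
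$$g\in\Omega\ \text{ and }\ |gw_k|\ge|w_k|\text{ for all }k\quad\Longrightarrow\quad gx\in K.$$

*Proof.* Choose $M\ge1$ with $|gw|\ge|w|/M$ for all $g\in\Omega$ and $w\in V$. Fix
$$0<\eta<\frac{\min(\varepsilon,\operatorname{inj}(x_0))}{cMm^d},$$
and put $\eta_k=\eta^{k(2d-k)}$ for $0\le k\le d$. Since $\eta_k/\eta_{k-1}=\eta^{2d-2k+1}$, we have
$$\frac{\eta_k}{\eta_{k-1}}\le\eta\quad(1\le k\le d),\qquad \frac{\eta_k^2}{\eta_{k-1}}=\eta^2\eta_{k+1}\quad(1\le k<d).\tag{3}$$

Call an additive subgroup of $\mathfrak g$ an *$x$-lattice* if it is contained in $L(x)$. Such a subgroup is discrete, because $\operatorname{inj}(x)>0$. The $gx$-lattices are exactly the images $g\Lambda=\operatorname{Ad}(g)\Lambda$ of the $x$-lattices. Define
$$K=\{x\in X:\ |\Lambda|\ge\eta_{\operatorname{rank}\Lambda}\text{ for every $x$-lattice }\Lambda\}.$$

This set is closed, since each function $g\mapsto|g\Lambda|$ is continuous. Taking $\Lambda=\mathbb ZY$ shows that $\operatorname{inj}\ge\eta_1$ on $K$. A reduced basis shows that an $x_0$-lattice of rank $k\geq 1$ has covolume at least $\operatorname{inj}(x_0)^k/c\ge\eta^k\ge\eta_k$. So $x_0\in K$.

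Fix $x\in K$. Call an $x$-lattice $\Lambda$ of rank $k\ge1$ *critical* if $|\Lambda|<M\eta_k$.

*Claim: all critical lattices of rank $k$ have the same linear span.*

Let $Y_1,\dots,Y_k$ be a reduced basis of a critical lattice. Omitting $Y_i$ leaves a basis of an $x$-lattice of rank $k-1$, so $\prod_{j\ne i}|Y_j|\ge\eta_{k-1}$. Therefore
$$|Y_i|\le cM\eta_k/\eta_{k-1}\le cM\eta\le\varepsilon.\tag{4}$$

Suppose that $\Lambda$ and $\Lambda'$ are critical of rank $k$ and have different spans. Then $k<d$, and some vector $Y'$ of a reduced basis of $\Lambda'$ lies outside the span of $\Lambda$. By (4) and Lemma 1, $m(\Lambda+\mathbb ZY')$ is an $x$-lattice of rank $k+1$. By (4) and (3), its covolume is at most
$$m^{k+1}|\Lambda|\,|Y'|\le m^dcM^2\,\frac{\eta_k^2}{\eta_{k-1}}=m^dcM^2\eta^2\,\eta_{k+1}<\eta_{k+1}.$$
This contradicts $x\in K$ and proves the claim.

Let $w_k$ be the wedge product of a basis of this common span. If there is no critical lattice of rank $k$, let $w_k=0$. Suppose that $g\in\Omega$ shrinks none of the $w_k$, and let $\Lambda$ be an $x$-lattice of rank $k\ge1$.

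If $\Lambda$ is critical, then $|g\Lambda|=|\Lambda|\,|gw_k|/|w_k|\ge|\Lambda|\ge\eta_k$. Otherwise $|g\Lambda|\ge|\Lambda|/M\ge\eta_k$. Hence $gx\in K$. ∎

## 4. Most steps do not shrink a given vector

**Lemma 3.** *Let $C\subset\mathfrak a_{\mathfrak u}^+$ be compact. There is $T$ such that for all $t\ge T$, $v\in C$ and $w\in V$,*
$$\mu\{u\in B:|e^{tv}uw|<|w|\}\le\frac1{2d}.$$

*Proof.* Let $V'$ be the orthogonal complement of the space of $H$-fixed vectors. It is $H$-invariant because $\theta\mathfrak h=\mathfrak h$. The $H$-fixed component of $w$ contributes equally to $|e^{tv}uw|^2$ and $|w|^2$. So we may assume that $w\in V'$ and $|w|=1$.

Let $V^+$ be the space of $U$-fixed vectors in $V'$, and let $\pi$ be the orthogonal projection onto it. The algebra $\mathfrak a$ preserves $V^+$ and acts by symmetric operators. Hence $\pi$ commutes with $A$, and $V^+$ has an orthonormal basis of weight vectors.

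Let $z$ be one of these vectors, with weight $\chi$. For $\lambda\in\Phi_{\mathfrak u}$ and $Y\in\mathfrak h_\lambda$ we have $Yz=0$, so (1) gives
$$|Y|^2\chi(v_\lambda)=\langle[Y,Y^*]z,z\rangle=|Y^*z|^2\ge0.$$
If all these numbers vanished, then $\mathfrak u$ and $\theta\mathfrak u$ would both kill $z$. By (2), $z$ would be $H$-fixed, which is impossible in $V'$. So $\chi>0$ on $\mathfrak a_{\mathfrak u}^+$. By compactness of $C$, there is $\alpha>0$ such that
$$|e^{tv}uw|\ge|e^{tv}\pi(uw)|\ge e^{\alpha t}|\pi(uw)|\qquad(v\in C,\ t\ge0).$$

If the lemma were false, there would therefore be $t_i\to\infty$ and unit vectors $w_i\to w$ in $V'$ with
$$\mu\{u\in B:|\pi(uw_i)|<e^{-\alpha t_i}\}>\frac1{2d}.\tag{5}$$
By Engel's theorem, the span of $Uw$ contains a nonzero $U$-fixed vector, so $\pi$ does not vanish on this span. Thus the analytic map $u\mapsto\pi(uw)$ is not identically zero, and hence is nonzero almost everywhere. The indicator functions of the sets in (5) then tend to $0$ almost everywhere. This contradicts dominated convergence. ∎

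**Corollary 4.** *Let $C$ and $T$ be as in Lemma 3, and let $t\ge T$ and $x_0\in X$. There is a closed set $K\ni x_0$ with $\inf_K\operatorname{inj}>0$ such that*
$$\mu\{u\in B:e^{tv}uy\in K\}\ge\tfrac12\qquad\text{for all }y\in K,\ v\in C.$$

*Proof.* Apply Proposition 2 with $\Omega=\exp(tC)B$. Then apply Lemma 3 to each of the $d$ vectors attached to $y$. ∎

## 5. Proof of the Theorem

The increments $v_{i+1}-v_i$ lie in a compact subset of the convex set $\mathfrak s_{\mathfrak u}^+$. Its convex hull $C$ is again a compact subset of $\mathfrak s_{\mathfrak u}^+$, and
$$v_{i+t}-v_i\in tC\qquad(i\ge0,\ t\in\mathbb N).$$
Put $\sigma=\min\{\lambda(v):\lambda\in\Phi_{\mathfrak u},\,v\in C\}>0$. Conjugation by an element of $\exp(tC)$ is an automorphism of $U$ whose derivative expands $\mathfrak u$ by a factor of at least $e^{\sigma t}$. So it expands the right-invariant metric $\rho$ by at least the same factor.

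Fix $x\in X$, an open set $W\subset U$ and a point $p_0\in W$. Choose $j$ so large that $e^{-v_j}B(2)e^{v_j}p_0\subset W$. Let $t\ge T$ be an integer with $R:=e^{\sigma t}\ge2$, and put $a_k=\exp v_{j+kt}$ for $k\ge0$. Then $F\subset Q\{a_k:k\ge0\}$ for some compact $Q\subset G$. Take $K$ from Corollary 4 with $x_0=a_0p_0x$.

The metrics $\rho_k(p,q)=\rho(a_kpa_k^{-1},a_kqa_k^{-1})$ on $U$ satisfy $\rho_0\ge\rho$ and $\rho_{k+1}\ge R\rho_k$. Their closed balls are
$$B_k(p,r)=a_k^{-1}B(r)a_k\,p,\qquad\text{with}\quad \mu(B_k(p,r))=\omega_k\,\mu(B(r)),$$
where $\omega_k$ is the Jacobian of $u\mapsto a_k^{-1}ua_k$.

**The tree.** We build a tree with root $p_0$ whose vertices of level $k$ are points $p\in U$ with $a_kpx\in K$.

Let $p$ be such a vertex. For $q=a_k^{-1}ua_kp$ we have
$$a_{k+1}qx=(a_{k+1}a_k^{-1})\,u\,(a_kpx),\qquad a_{k+1}a_k^{-1}\in\exp(tC).$$
By Corollary 4, the set
$$S_p=\{q\in B_k(p,1):a_{k+1}qx\in K\}$$
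has measure at least $\omega_k/2$. As the children of $p$, take a maximal subset of $S_p$ with pairwise $\rho_{k+1}$-distances greater than $4$. This set is finite. The balls $B_{k+1}(q,4)$ about the children cover $S_p$, so
$$\#\{\text{children of }p\}\ge\frac{\omega_k}{D\,\omega_{k+1}},\qquad D:=2\mu(B(4)).\tag{6}$$
The constant $D$ does not depend on $t$.

Call $B_k(p,2)$ the *cell* of $p$. The cells of the children of $p$ are pairwise disjoint. They lie in the cell of $p$ because $1+2/R\le2$. Let $E\subset W$ be the compact set of points that lie in a cell of every level.

If $u\in E$, then $a_kux\in B(2)K$ for all $k$. Thus $Fux\subset QB(2)K$, and so $ux\in\mathcal B(F)$.

**The dimension.** Let $\nu$ be the probability measure on $E$ that divides the mass of each cell equally among its children. By (6), a cell $P$ of level $k$ satisfies
$$\nu(P)\le D^k\omega_k/\omega_0\le D^k\mu(P)/\omega_0.$$
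The cells of level $k$ are disjoint and have $\rho$-diameter at most $4R^{-k}$.

Consider a $\rho$-ball of radius $r\in(R^{-k-1},R^{-k}]$. The cells of level $k$ that meet it lie in the concentric ball of radius $5R^{-k}$. So its $\nu$-measure is at most
$$D^k\mu\big(B(5R^{-k})\big)/\omega_0=O(D^kR^{-kn})=O\big(r^{\,n-\log D/\log R}\big),$$
with constants independent of the ball. By mass distribution,
$$\dim\{u\in W:ux\in\mathcal B(F)\}\ge\dim E\ge n-\frac{\log D}{\sigma t}.$$
Letting $t\to\infty$ proves the first assertion.

For the second assertion, fix $x\in X$. The map $\mathfrak u^\perp\times U\to X$, $(Z,u)\mapsto ue^Zx$, is a diffeomorphism near $(0,e)$. By the first assertion, applied to the points $e^Zx$, the preimage of $\mathcal B(F)$ has a thick fibre over every $Z$. By slicing, $\mathcal B(F)$ has dimension $d$ in every neighbourhood of $x$. ∎

**Remark.** For $X=\mathrm{SL}_N(\mathbb R)/\mathrm{SL}_N(\mathbb Z)$ with $A$ diagonal, even Lemma 1 is unnecessary. Take $L(x)$ to be the lattice $x\subset\mathbb R^N$ itself, and run §§3–4 with $V=\bigwedge\mathbb R^N$, $m=1$ and $N$ in place of $d$. Boundedness then comes from Mahler's criterion. This is the case used for the Diophantine application [KN, Theorem 1.5].

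## Appendix. Proof of Lemma 1

**Short vectors span a nilpotent algebra (Zassenhaus).** Choose $\varepsilon$ so small that $\exp$ is injective on the closed $\varepsilon$-ball and the following hold whenever $|Y|,|Z|\le\varepsilon$.

1. We have $e^Ye^Ze^{-Y}e^{-Z}=e^{Z'}$ with $|Z'|\le|Z|/2$. This is possible since $Z'=O(|Y||Z|)$.
2. The vector $e^{\operatorname{ad}Y}Z=\log(e^{Z'}e^Z)$ is given by the Campbell–Hausdorff series in $Z'$ and $Z$.
3. The operator $\operatorname{ad}Y$ is given by the logarithmic series in $e^{\operatorname{ad}Y}-1$.

The set $S=\{Y\in L(x):|Y|\le\varepsilon\}$ is finite. List it as $0=Z_0,Z_1,Z_2,\dots$ in order of nondecreasing norm, and let $\mathfrak n_j=\operatorname{span}(Z_0,\dots,Z_j)$. We show by induction on $j\ge1$ that $[S,\mathfrak n_j]\subset\mathfrak n_{j-1}$.

The space $\mathfrak n_{j-1}$ is invariant under $\operatorname{ad}S$, trivially for $j=1$ and by induction otherwise. Take $Y\in S$ and $Z=Z_j$. The vector $Z'$ of item 1 lies in $S$ and is shorter than $Z_j$, so it lies in $\mathfrak n_{j-1}$. Item 2 gives $(e^{\operatorname{ad}Y}-1)Z_j\in\mathfrak n_{j-1}$. Item 3 then gives $[Y,Z_j]\in\mathfrak n_{j-1}$, completing the induction.

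Hence $\mathfrak n=\operatorname{span}S$ is a nilpotent Lie algebra, of class at most $d$.

**Clearing denominators (Malcev).** Let $\mathfrak f$ be the free nilpotent Lie algebra over $\mathbb Q$ of class $d$ on generators $y_1,\dots,y_d$. Let $N=\exp\mathfrak f$ be its Campbell–Hausdorff group. Let $N=N_1\supset\dots\supset N_{d+1}=\{e\}$ correspond to the lower central series of $\mathfrak f$, and let $\Delta$ be the subgroup generated by the $e^{y_i}$.

The quotient $N_j/N_{j+1}$ is central in $N/N_{j+1}$. It is a $\mathbb Q$-vector space spanned by the commutators of length $j$ in the $e^{y_i}$. So for $\delta\in\Delta$ and $z\in N_j$ there is $q\ge1$ with $z^q\in\Delta N_{j+1}$, and then $(\delta z)^q\in\Delta N_{j+1}$. Applying this for $j=1,\dots,d$ shows that every element of $N$ has a positive power in $\Delta$.

In particular, for some $m=m(d)$, the element $e^{m(y_1+\dots+y_d)}$ is a word in the $e^{\pm y_i}$. The Campbell–Hausdorff formula holds globally on $\mathfrak n$, so this identity remains valid in $G$ when the $y_i$ are replaced by elements of $\mathfrak n$.

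Substitute $y_i=l_iY_i$ with $l_i\in\mathbb Z$ for $i\le k$, and $y_i=0$ for $i>k$. Every letter of the word then fixes $x$. Hence $m\sum_i l_iY_i\in L(x)$. ∎
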